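# How much of the Apollonian packing does the Hofstadter butterfly need?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Satija's Apollonian–butterfly connection (ABC) proposes that the sub-butterflies of the Hofstadter spectrum can be paired one to one with integral Descartes configurations, with the same nesting and scaling exponents. It has been worked out for special families. We prove it for the whole butterfly tree. An explicit recursion over the Gaussian integers sends every butterfly to a configuration in the Apollonian super-packing. The map preserves nesting and disjointness, and it reproduces every flux width up to an absolute constant. A variant makes the conformal map of every self-similar circle hierarchy conjugate to that of its butterfly hierarchy. We also determine the limits of the connection. In a single gasket, sizes can at best follow the square of the flux width. Moreover, no fixed assignment of conformal maps to the butterfly generators is both one to one and correct in its scaling.

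## 1. Introduction

The Hofstadter butterfly [1] contains infinitely many distorted copies of itself, each lying over a Farey interval of magnetic flux [2]. An Apollonian gasket contains infinitely many Descartes configurations, that is, quadruples of mutually tangent circles. Satija [3] proposed that every sub-butterfly has its own integral Descartes configuration, and that the two hierarchies scale alike.

For the Central butterflies, the configurations are given by Ford circles. The difficulty lies with *siblings*, distinct butterflies over the same flux interval, which Ford circles cannot tell apart. Reference [3] treats the Edge butterflies by conformal images of Ford circles, discusses other cases through examples, and leaves a general formula open. Later work developed the conformal images [4], organized the butterflies into a tree with eight generators, and related that tree to the super-Apollonian group [5, 6]. To our knowledge, no map on the whole tree has been proved to be one to one and to preserve both nesting and scaling.

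In this paper we construct such a map (Theorem 1). It agrees with the Ford map on Central butterflies. Its size estimates are uniform, so they also cover hierarchies that are not periodic. Theorem 2 adds exact conformal self-similarity for all periodic hierarchies at once. Theorem 3 shows that the least size exponent is 1 in the super-packing and 2 in any single gasket. Theorem 4 rules out a generator-by-generator dictionary.

As in [3], the butterflies are those of the central and edge cells, and scaling refers to the flux. We take their recursive description from [1, 2, 5], and we make no claim about widths in energy.

Sections 2 and 3 review the two fractals. Section 4 establishes the ABC. Section 5 treats single gaskets, and Section 6 treats siblings. Two supporting proofs are in the appendices. We write $f\lesssim g$ if $f\le Cg$ for a constant $C$, and $f\asymp g$ if also $g\lesssim f$.

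## 2. Chains and nests of butterflies

A butterfly lies over an interval $[p_L/q_L,\,p_R/q_R]$ with $p_Rq_L-p_Lq_R=1$. Its width is $\Delta\phi=1/(q_Lq_R)$, and its centre has denominator $q_c=q_L+q_R$. Put $v_x=(p_x,q_x)$ for $x=L,R$, and $v_c=v_L+v_R$. Define four *moves*, which replace $(v_L,v_R)$ by

$$
\begin{aligned}
e_L(\lambda)&:\ (v_R+(\lambda+1)v_L,\ v_R+\lambda v_L), &
e_R(\lambda)&:\ (v_L+\lambda v_R,\ v_L+(\lambda+1)v_R),\\
c_L(\lambda)&:\ (v_L+\lambda v_c,\ v_L+(\lambda+1)v_c), &
c_R(\lambda)&:\ (v_R+(\lambda+1)v_c,\ v_R+\lambda v_c).
\end{aligned}\tag{1}
$$

In the Wannier diagram a butterfly is a trapezoid. Its diagonals and the vertical line through its centre cut it into six triangles. Each triangle is tiled by a chain of smaller butterflies. These *children* are, for $x=L,R$:

- the upper and lower E-cell butterflies $U_x(n)$ and $D_x(n)$, $n\ge1$, whose common flux interval is given by $e_x(n)$;
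- the C-cell butterflies $C_x(n)$, $n\ge0$, whose flux interval is given by $c_x(n)$.

They are the six babies and their tails in [5].

Starting from the main butterfly over $[0,1]$, each butterfly is a unique finite word in these letters. One butterfly contains another exactly when its word is a prefix of the other's. Otherwise their trapezoids have disjoint interiors. A butterfly is *Central* if all its letters are of type $C$. A *hierarchy* is an infinite word, and it is *self-similar* if it is eventually periodic.

The conformal map of a word $W$ is [2, 3]

$$
T_W=\begin{pmatrix}p_R-p_L&p_L\\ q_R-q_L&q_L\end{pmatrix},\qquad T_{WW'}=T_WT_{W'}. \tag{2}
$$

Its larger eigenvalue $\zeta(W)$ is the scaling factor of a hierarchy with period $W$.

## 3. Apollonian gaskets and the super-packing

### 3.1 Apollonians and their mirrors

As in [3], we halve all curvatures. Curvature thus means signed inverse diameter, and the Ford circle at $p/q$ has curvature $q^2$.

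Mark one circle of a Descartes configuration. The *mirror* is the circle through the tangency points of the other three. We call the marked configuration an *Apollonian* if the marked circle lies in the bounded open disc $K$ enclosed by the mirror. Write $\kappa_c$ for the marked curvature, $\kappa_1,\kappa_2,\kappa_3$ for the others, and $\kappa_*=1/\operatorname{diam}K$. The standard formulas [7] are

$$
\kappa_*^2=\kappa_1\kappa_2+\kappa_2\kappa_3+\kappa_3\kappa_1,\qquad
\kappa_c=\kappa_1+\kappa_2+\kappa_3+2\kappa_* . \tag{3}
$$

Each sum $\kappa_i+\kappa_j$ with $i\ne j$ is positive, so $\kappa_c$ is the largest of the four curvatures. In particular, the configuration determines the mark.

A *descent step* keeps two unmarked circles, replaces the third by the marked circle, and marks the circle inscribed in the resulting smaller interstice. Within one gasket, the Apollonians whose discs lie in $K$ are exactly those reached by descent. They form a ternary tree. By (3), a step that keeps $\kappa_1,\kappa_2$ acts as

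$$
\kappa_*\mapsto\kappa_*+\kappa_1+\kappa_2,\qquad\text{and also}\qquad
(\kappa_1+\kappa_2)(\kappa_1+\kappa_3)=\kappa_*^2+\kappa_1^2. \tag{4}
$$

The *Ford Apollonian* of a Farey interval consists of the real axis and the Ford circles at the endpoints and at the mediant, the last being marked. Its disc has the interval as a diameter. Thus $\kappa_*=q_Lq_R$ and $\kappa_c=q_c^2$.

### 3.2 Gaussian frames

The orbit of the real line under $SL(2,\mathbb Z[i])$ is Schmidt's arrangement [8]. It coincides with the Apollonian super-packing and is a union of integral gaskets [7, 9].

A *frame* is a pair $v_x=(y_x,z_x)\in\mathbb Z[i]^2$ with $y_Rz_L-y_Lz_R=1$. The moves (1) act on frames for every $\lambda\in\mathbb Z[i]$. Replacing $(p_x,q_x)$ by $(y_x,z_x)$ in (2) gives a matrix $T\in SL(2,\mathbb Z[i])$. To the frame we attach the image under $T$ of the Ford Apollonian of $[0,1]$.

A unimodular map with bottom row $(c,d)$ multiplies the curvature of a circle of centre $t$ and radius $r$ by $|ct+d|^2-|c|^2r^2$. With $z_c=z_L+z_R$, this gives

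$$
\kappa_*+i\kappa_0=\bar z_Lz_R,\qquad \kappa_x=|z_x|^2-\kappa_0\quad(x=L,R,c), \tag{5}
$$

where $\kappa_0$ belongs to the image of the axis. When $\kappa_*>0$, we call the result an *Apollonian of the super-packing*. Gaussian parameters of this kind are known; see [3, 9].

## 4. The Apollonian–butterfly connection

A *correspondence* is a one-to-one map $B\mapsto A(B)$ from butterflies to Apollonians such that $K(B')\subset K(B)$ whenever $B'\subset B$. It is *faithful* if disjoint butterflies have disjoint discs. It has *exponent* $\gamma>0$ if, uniformly over the tree,

$$
\kappa_*\asymp(q_Lq_R)^\gamma,\qquad \kappa_c\asymp q_c^{2\gamma}.
$$

Exponent 1 is the scaling of the Ford Apollonians. It gives equal scaling exponents along every hierarchy.

**Theorem 1.** *There is a faithful correspondence into the super-packing that sends each Central butterfly to its Ford Apollonian and satisfies, for every butterfly,*

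$$
\frac{q_Lq_R}{100}\le\kappa_*\le4\,q_Lq_R,\qquad \frac{q_c^2}{100}\le\kappa_c\le5\,q_c^2 . \tag{6}
$$

### 4.1 The recursion

The idea is to make the chain index imaginary, with opposite signs for the two siblings. Give the main butterfly the frame $((0,1),(1,1))$. Obtain the frame of a child from that of its parent by the following move.

| Child | Parent not Central | Parent Central |
|---|---|---|
| $U_x(n)$ | $e_x(in)$ | $e_x(i(n+1))$ |
| $D_x(n)$ | $e_x(-in)$ if $n\ge2$; $e_x(1)$ if $n=1$ | $e_x(-i(n+1))$ |
| $C_x(n)$ | $c_x(in)$ | $c_x(n)$ |

After a move with non-real $\lambda$, *trim* the frame. That is, as long as $|z_c|\le\min(q_L,q_R)$, replace the vector with the smaller $|z_x|$ by $v_c$. Here $q_L,q_R$ are the denominators of the child.

A Central butterfly receives its own real frame, and hence its Ford Apollonian. Theorem 1 follows from the next two lemmas.

### 4.2 Nesting

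**Lemma 1.** *The discs of the children are pairwise disjoint and lie in the disc of the parent.*

*Proof.* Give the point $(\omega y_L+y_R)/(\omega z_L+z_R)$ the coordinate $\omega$, using the parent's frame. The parent's disc is then $\operatorname{Re}\omega>0$. Let $K_\lambda$ be the disc with diameter $[\lambda,\lambda+1]$.

By (1), the move $e_L(\lambda)$ gives the disc $K_\lambda$, and $c_L(\lambda)$ gives $1+1/K_\lambda$. The moves $e_R(\lambda)$ and $c_R(\lambda)$ give their images under $\omega\mapsto1/\omega$. A trimming step replaces $\operatorname{Re}\omega>0$ by $\operatorname{Re}\omega>1$ or by $K_0$. It only shrinks a disc, so we may ignore it.

For a reduced fraction $h/k$, let $F(h/k)$ be the disc of diameter $1/k^2$ in the right half-plane that touches the imaginary axis at $ih/k$. Put $F(\infty)=\{\operatorname{Re}\omega>1\}$. These are Ford discs along the imaginary axis, so they are pairwise disjoint [10]. For integers $m$ we have $K_{im}=F(m)$ and $1/F(m)=F(-1/m)$.

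If the parent is not Central, the four E-chains receive

$$
F(n),\ F(-1/n)\quad(n\ge1),\qquad F(-n),\ F(1/n)\quad(n\ge2),
$$

apart from the two children $D_x(1)$. These fractions are distinct and differ from $0$ and $\infty$. The children $D_L(1)$ and $C_L(n)$ receive $1+F(0)$ and $1+F(-1/n)$. These discs are disjoint and lie in $F(\infty)$. The children $D_R(1)$ and $C_R(n)$ receive their reciprocals, which lie in $F(0)$.

If the parent is Central, the E-chains receive $F(\pm m)$ and $F(\pm1/m)$ with $m\ge2$. The disjoint discs $1+1/K_n$ lie in $F(\infty)$, and their reciprocals lie in $F(0)$. ∎

It follows that all the discs $K(B)$ are distinct, and that they are nested or disjoint exactly as the butterflies are.

### 4.3 Curvatures

**Lemma 2.** *The frame of every butterfly has the following properties, for $x=L,R$.*

(a) *The angle between $z_L$ and $z_R$ is at most $\pi/4$.*

(b) $|z_x|\le2q_x$.

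(c) *There is one complex number $\epsilon$ with $|\epsilon|=1$ and $\operatorname{Re}(\bar\epsilon z_x)\ge q_x/8$.*

*Proof.* All three hold for the main butterfly. A real move applies the same non-negative linear combinations to the $z_x$ and the $q_x$, so it preserves them.

A non-real move produces $u+\lambda v$ and $u+(\lambda+1)v$, where $u,v$ are two of $z_L,z_R,z_c$. The child's denominators are $q_u+nq_v$ and $q_u+(n+1)q_v$, where $n\ge1$ and $q_u,q_v$ are the matching denominators of the parent. Their ratio is less than 2.

If the parent is not Central, then $|\lambda|=n$, and the triangle inequality gives (b). If it is Central, then $u=q_u$, $v=q_v$ and $|\lambda|\le2n$, which again gives (b).

Write $\eta=u/v+\lambda=X+iY$. By (a) for the parent, $|\operatorname{Im}(u/v)|\le X$. Since $\lambda$ is imaginary and $|\lambda|\ge1$,

$$
X+|Y|\ge1 .
$$

It follows that $|Y|\le X+Y^2$. This is clear if $|Y|\ge1$, and otherwise $|Y|-Y^2\le1-|Y|\le X$. Hence

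$$
(\eta+1)\bar\eta=X+X^2+Y^2-iY
$$

has argument at most $\pi/4$ in absolute value, which is (a). Also $|\eta|\ge1/\sqrt2$, so the ratio of the larger new modulus to the smaller lies in $(1,1+\sqrt2\,]$.

A trimming step preserves (a), (b) and this range of ratios. It strictly increases the integer $|z_c|^2$, so trimming stops. At that point

$$
(2+\sqrt2)\min|z_x|\ \ge\ |z_c|\ >\ \min q_x\ >\ \tfrac12\max q_x .
$$

Let $\epsilon$ bisect the angle between $z_L$ and $z_R$. Then (c) follows from $\cos(\pi/8)/(4+2\sqrt2)>1/8$. ∎

*Proof of Theorem 1.* Lemma 2 gives $q_x/8\le|z_x|\le2q_x$ for $x=L,R,c$. By (5) and (a),

$$
\frac{q_Lq_R}{64\sqrt2}\le\kappa_*\le4q_Lq_R,\qquad |\kappa_0|\le\kappa_*\le\frac{|z_c|^2}{4}.
$$

So $\kappa_c$ lies between $\frac34|z_c|^2$ and $\frac54|z_c|^2$, and (6) follows. Lemma 1 shows that the map is a faithful correspondence. ∎

**Examples.** None of the following frames needs trimming.

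| Butterfly | Flux interval | $(z_L,z_R)$ | $(\kappa_c,\kappa_L,\kappa_R,\kappa_0)$ | $\kappa_*$ | $1/\Delta\phi$ |
|---|---|---|---|---|---|
| $C_L(1)$ | $[1/3,2/5]$ | $(3,5)$ | $(64,9,25,0)$ | 15 | 15 |
| $U_L(1)$ | $[1/3,1/2]$ | $(2+2i,\,1+2i)$ | $(23,6,3,2)$ | 6 | 6 |
| $D_L(1)$ | $[1/3,1/2]$ | $(2-2i,\,1-2i)$ | $(27,10,7,-2)$ | 6 | 6 |
| $U_L(1)C_L(0)$ | $[1/3,3/8]$ | $(2+2i,\,5+6i)$ | $(111,6,59,2)$ | 22 | 24 |

### 4.4 Self-similarity

In the examples of [3], the conformal maps of the two hierarchies have equal traces. This can be arranged for all self-similar hierarchies simultaneously, at an arbitrarily small cost in (6).

**Theorem 2.** *Let $\psi\ge1$ be any non-decreasing unbounded function. There is a faithful correspondence into the super-packing with these properties.*

(i) *Central butterflies go to their Ford Apollonians, and (6) holds with its upper bounds multiplied by $\psi(q_c)$.*

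(ii) *For every self-similar hierarchy $B_0\supset B_1\supset\cdots$, with period $W$ of length $P$, there is a matrix $T_A$ conjugate to $T_W$ in $SL(2,\mathbb Z[i])$ such that $A(B_{l+P})=T_A\,A(B_l)$ for all large $l$.*

*No faithful correspondence into the super-packing has both property (ii) and exponent 1. Thus $\psi$ cannot be replaced by a constant.*

*Proof.* List the countably many self-similar hierarchies as $h_1,h_2,\dots$. Call $h_j$ *plain* if it has only $C$ letters, or if it ends in an endless repetition of $C_L(0)$ or of $C_R(0)$. Put $M_j=1$ if $h_j$ is plain. Otherwise let $M_j$ be the supremum of $2q_c/\min(q_L,q_R)$ along $h_j$.

This supremum is finite. The ratio $\max q_x/\min q_x$ is below 2 after any letter other than $C_x(0)$. It is below 3 after a switch between $C_L(0)$ and $C_R(0)$. Each letter $C_x(0)$ raises it by at most 2, and runs of one such letter have bounded length.

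Choose levels $N_1<N_2<\cdots$ so large that:

- the butterfly of $h_j$ at level $N_j$ lies on none of $h_1,\dots,h_{j-1}$;
- this butterfly is not Central, unless all of $h_j$ is;
- $\psi(N_j)\ge(M_1\cdots M_j)^2$.

The *end* of $h_j$ consists of its butterflies at levels $\ge N_j$. Different ends share no butterfly.

We change the recursion only at parents on the end of a non-plain $h_j$. Suppose the next letter of $h_j$ is a left letter with index $n$; the other case is symmetric. Give that child the real move $\lambda=n$, whose disc lies in $F(\infty)$. For every other child, first apply $e_R(1)$, whose disc lies in $F(0)$, and then apply the move in the table. Lemma 1 remains true.

The extra move amounts to inserting a letter $D_R(1)$ into the word. Let $\tilde q_x$ be the denominators of the word with all its insertions, and use them in place of $q_x$ when trimming. Lemma 2 then holds with $\tilde q_x$.

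An insertion replaces both denominators by numbers between $\tilde q_c$ and $2\tilde q_c$. So an insertion on $h_j$ turns bounds $q_x\le\tilde q_x\le Mq_x$ into $q_x\le\tilde q_x\le MM_jq_x$. Ordinary letters preserve such bounds. A word of length $l$ leaves each end at most once, and it leaves only ends with $N_j\le l\le q_c$. Therefore

$$
q_x\le\tilde q_x\le\psi(q_c)^{1/2}q_x,
$$

which gives (i).

Along each $h_j$, the moves are eventually the real moves of the butterfly recursion. Let $G$ be the matrix of the frame at the start of a late period. Each further period multiplies it on the right by $T_W$. Hence $T_A=GT_WG^{-1}$ satisfies (ii). The last assertion is proved in Appendix B. ∎

## 5. The ABC in a single gasket

**Theorem 3.**

(a) *Every faithful correspondence with exponent $\gamma$ has $\gamma\ge1$, whatever circles it uses.*

(b) *Every correspondence with exponent $\gamma$ into a single Apollonian gasket has $\gamma\ge2$, even if it is not faithful.*

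(c) *Every Apollonian gasket admits a faithful correspondence with exponent 2.*

Both lower bounds come from the fan of Landau levels at $\phi=0$. Let $B_k=C_L(0)^k$, the Central butterfly over $[0,1/(2k+1)]$. Then $B_n$ contains the $n^2$ pairwise disjoint butterflies

$$
B_k\,D_L(m),\qquad n\le k<2n,\quad 1\le m\le n. \tag{7}
$$

Their denominators are $2k+m+2$ and $2k+m+1$, both $\asymp n$. Their Apollonians therefore have $\kappa_*\asymp\kappa_c\asymp n^{2\gamma}$, while $\kappa_*(B_n)\asymp n^\gamma$.

*Proof of (a).* Comparing the areas of the discs gives $n^2\cdot n^{-4\gamma}\lesssim n^{-2\gamma}$. ∎

*Proof of (b).* The Apollonians $A(B_k)$ are distinct and lie on one path of descent. Since $\kappa_*(B_{k+1})/\kappa_*(B_k)$ is bounded, each step of this path multiplies $\kappa_*$ by at most a constant $M$.

Split the path into maximal runs of steps that keep the same two circles. After a run of $\ell$ steps keeping $\kappa_1,\kappa_2$, we have $\kappa_*\ge\ell(\kappa_1+\kappa_2)$. The next step keeps, say, $\kappa_1,\kappa_3$. By (4) it increases $\kappa_*$ by

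$$
\kappa_1+\kappa_3\ge\frac{\kappa_*^2}{\kappa_1+\kappa_2}\ge\ell\kappa_* .
$$

So every finite run has length less than $M$ and is followed by at least a doubling of $\kappa_*$. Infinitely many runs would make $\kappa_*(B_k)$ grow exponentially in $k$. Hence the path ends in an infinite run $A_0,A_1,\dots$.

By (4), $\kappa_*(A_j)\asymp j$, and the marked curvature $w_j$ of $A_j$ satisfies $w_j\asymp j^2$ for large $j$. For large $n$ we thus have $A(B_n)=A_{j(n)}$ with $j(n)\asymp n^\gamma$.

Every Apollonian below $A_{j(n)}$ is some $A_j$ with $j\ge j(n)$, or is reached by leaving the run at such an $A_j$. Just after leaving, the unmarked circles have curvatures $w_{j-1}$, $w_j$ and one of the two fixed values. All their pairwise sums are therefore $\gtrsim j^2$. By (3), neither the least pairwise sum nor $\kappa_c$ decreases under descent. After $d$ further steps we have

$$
\kappa_c\gtrsim j^2,\qquad \kappa_*\gtrsim d\,j^2 .
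$$

The condition $\kappa_c\lesssim n^{2\gamma}$ now forces $j\lesssim n^\gamma$. The condition $\kappa_*\lesssim n^{2\gamma}$ forces $d\lesssim1$, because $j\ge j(n)$. So only $O(n^\gamma)$ Apollonians are available for the $n^2$ butterflies (7), and $\gamma\ge2$. ∎

Part (c) is proved in Appendix A.

The proof explains the role of the super-Apollonian group. A Landau fan has two indices, the level $k$ and the position $m$ along its chain. For a non-Central parent, our recursion sends $C_L(0)^kU_L(m)$ into the disc $K_{2k+im}$, so it uses both directions of the lattice $\mathbb Z[i]$. A tangency point of a single gasket has translations in only one direction. The influence of this cusp rank on local counting is familiar for Kleinian groups [11].

## 6. Butterfly siblings and fixed generators

The trimming in Section 4.1 depends on the whole word. One might hope instead to assign a fixed Möbius or anti-Möbius map $f_X$ to each letter, and to put

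$$
A(W)=f_W(A_{\rm root}),\qquad f_W=f_{X_1}\circ\cdots\circ f_{X_l}\quad\text{for }W=X_1\cdots X_l. \tag{8}
$$

This includes assigning to each letter a fixed product of super-Apollonian generators and permutations. Indeed, such products commute with the conformal group, which acts transitively on ordered Descartes configurations [7].

The siblings make this impossible. The argument is an elementary relative of marked length spectrum rigidity [12].

**Theorem 4.** *Let $\gamma>0$. Suppose that whenever $f_W$ is a Möbius map, its matrix in $SL(2,\mathbb C)$ has spectral radius $\zeta(W)^\gamma$. Put $u=U_L(1)^2$ and $d=D_L(1)^2$. Then (8) gives the same configuration to the distinct butterflies $ud$ and $du$.*

*Proof.* Suppose first that $f,g\in SL(2,\mathbb C)$ and $\rho>1$ are such that $f^mg^n$ has spectral radius $\rho^{m+n}$ for all $m,n\ge0$. We claim that $f$ and $g$ have a common fixed point.

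Take $f=\operatorname{diag}(\alpha,\alpha^{-1})$ with $|\alpha|=\rho$, and let $\beta$ be the eigenvalue of $g$ with $|\beta|=\rho$. For some constant $\tau$, the diagonal entries of $g^n$ are

$$
\tau\beta^n+(1-\tau)\beta^{-n},\qquad (1-\tau)\beta^n+\tau\beta^{-n}.
$$

Letting $m\to\infty$ in the trace of $f^mg^n$ gives $|\tau+(1-\tau)\beta^{-2n}|=1$ for all $n\ge0$. In particular $|\tau|=1$.

If $\tau\ne1$, the points $\beta^{-2n}$ lie on a circle through $0$. Then $1,\beta^2,\beta^4$ lie on a line that misses $0$. But these three points are collinear only if $\beta^2$ is real, and then the line is the real axis. Hence $\tau=1$. The diagonal entries of $g$ are then $\beta^{\pm1}$, so $g$ is triangular. This proves the claim.

Put $r=D_R(1)^2$. The maps $f_u,f_d,f_r$ are squares, so they are Möbius. For each $y\in\{\emptyset,r,ru,rd\}$, the words $uy$ and $dy$ have the same hyperbolic matrix (2). By the claim, $f_uf_y$ and $f_df_y$ have a common fixed point $t_y$. Place $t_\emptyset$ at $\infty$, so that $f_u$ and $f_d$ are affine.

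We have

$$
T_u=\begin{pmatrix}-1&3\\-3&8\end{pmatrix},\qquad T_r=\begin{pmatrix}2&3\\3&5\end{pmatrix},\qquad \operatorname{tr}T_uT_r=38 .
$$

Both matrices have trace 7. If $f_r$ fixed $\infty$, the eigenvalues of $f_u$ and $f_r$ would multiply. Then $\zeta(ur)$ would be $1$ or $\zeta(u)^2$, giving trace 2 or 47. So $f_r$ does not fix $\infty$, and $t_y$ is finite for $y=r,ru,rd$.

For these $y$,

$$
f_u^{-1}(t_y)=f_y(t_y)=f_d^{-1}(t_y).
$$

If $f_u=f_d$ we are done. Otherwise the two affine maps $f_u^{-1},f_d^{-1}$ agree at only one finite point $t$, so all three $t_y$ equal $t$. It follows that $f_r(t)=f_r(f_u(t))=f_r(f_d(t))$. Thus $f_u$ and $f_d$ both fix $t$ and $\infty$, and so they commute. ∎

## 7. Summary and conclusions

The Apollonian–butterfly connection holds on the whole butterfly tree. Every butterfly has its own integral Descartes configuration, nesting and disjointness are preserved, and sizes agree up to absolute constants. The exponent 1 achieved in this way is the least that area in the plane allows.

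Three features of the construction cannot be removed. A single gasket does not suffice, since its best exponent is 2. The recursion cannot be a fixed dictionary of generators, since correct scaling would then merge siblings. Finally, exact conjugacy in $SL(2,\mathbb Z[i])$ for all self-similar hierarchies costs an unbounded distortion, although that distortion can grow as slowly as one likes.

## Appendix A. Exponent 2 with Ford circles

We prove Theorem 3(c). Choose any Apollonian of the given gasket. It is the Möbius image of the Ford Apollonian of $[0,1]$, and this map is bi-Lipschitz on the closed disc. It therefore suffices to use Ford Apollonians, that is, to assign Farey intervals.

Let $a\le b$ be the denominators of a butterfly, and $s\le t$ those of its assigned interval. We maintain

$$
a^2/5\le s\le a^2,\qquad b^2/45\le t\le b^2, \tag{9}
$$

which gives exponent 2. The main butterfly receives $[0,1]$.

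By symmetry assume $q_L=a$. Let $V,V'$ be the endpoint vectors of the assigned interval, with denominators $s,t$. Write $(\alpha,\beta)$ for $\alpha V+\beta V'$, and give this point the position $\alpha/\beta\in[0,\infty]$. Its denominator is at most $\alpha a^2+\beta b^2$. Put $h=\lfloor b/a\rfloor$ and $m=2a+b$. The integer positions $0,1,\dots,4h+4$ all have denominator at most $m^2$.

**(1)** The child $C_L(0)$, with denominators $a$ and $m$, receives $[4h+4,\infty]$. Since $(4h+4)s\ge4ab/5\ge(m^2-b^2)/10$, it satisfies (9).

**(2)** In each of four chains, member $k\ge0$ receives the interval between the Farey neighbours $P_k$ and $P_{k+1}$ listed below. Its own denominators are $Q_k$ and $Q_{k+1}$.

| Child | $P_k$ | Range | $Q_k$ |
|---|---|---|---|
| $C_R(k)$ | $(k,2k+1)$ | $[0,\frac12]$ | $ka+(k+1)b$ |
| $C_L(k+1)$ | $(k+1,2k+1)$ | $[\frac12,1]$ | $(k+2)a+(k+1)b$ |
| $U_R(k+1)$ | $(3k+1,2k+1)$ | $[1,\frac32]$ | $a+(k+1)b$ |
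| $D_R(k+1)$ | $(3k+2,2k+1)$ | $[\frac32,2]$ | $a+(k+1)b$ |

The denominator of $P_k$ is at most $Q_k^2$. This is immediate in the first two rows. In the last two it follows from $a\le b$ and $3k+1\le k^2+2k+2$.

**(3)** The children $U_L(1)$ and $D_L(1)$ have denominators $a+b$ and $m$. They receive $[2,3]$ and $[3,4]$. The upper bounds in (9) hold because $3a^2+b^2\le(a+b)^2$.

**(4)** Each of the chains $U_L(n)$ and $D_L(n)$, $n\ge2$, receives $2h$ of the unit intervals in $[4,4h+4]$. The members $n=2,\dots,h+1$ have denominators at least $m$, and each takes a whole unit interval.

Write any later index as $n=2+Mh+\nu$ with $M\ge1$ and $0\le\nu<h$. Number the remaining $h$ unit intervals from 0, and let $[j,j+1]$ be number $\nu$. This member takes $[j+\frac1{M+1},\,j+\frac1M]$, whose denominators are at most $Mm^2$ and $(M+1)m^2$.

The member's own denominators are at least $m+Mha$ and $m+(Mh+1)a$. Since $a/m>1/(h+3)$, these are at least $m(1+\frac M4)$ and $m(1+\frac{M+1}4)$. The inequality $(1+\theta/4)^2\ge\theta$ then gives the upper bounds in (9).

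All the intervals in (1)–(4) have disjoint interiors. For each child in (2)–(4), the new denominators satisfy $t'\le4s'$ and $b'\le3a'$. As long as $s'+t'\le a'^2$, replace the endpoint of smaller denominator by the mediant and relabel. This preserves the upper bounds and $t'\le4s'$. At the end $t'\ge s'>a'^2/5\ge b'^2/45$, which proves (9). ∎

## Appendix B. The factor $\psi$ is necessary

Suppose a faithful correspondence into the super-packing has exponent 1 and property (ii). The mirrors are $SL(2,\mathbb Z[i])$-images of the imaginary axis. They therefore belong to the super-packing turned through a right angle. No two circles of that arrangement cross, and its lines are the vertical lines through the integers [9].

Take $W=C_L(0)^mD_L(m^2)$ with $m$ large. This word acts on the flux as $e_L(N)$, where $N=2m+m^2$. All constants below are independent of $m$.

The discs of the hierarchy $WW\cdots$ shrink to the attracting fixed point of $T_A$. Near that point, the conjugating map changes ratios of diameters by factors tending to 1. At deep levels we may therefore assume $T_A=T_W$. Let $\xi$ be its attracting fixed point.

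Use the coordinate $\omega$ of the real frame of $W^k$, $k\ge1$, for which $1<q_L/q_R<2$. Put $d_k=1/(q_Lq_R)$. In this coordinate $\xi\in(N,N+1)$. The half-plane $H_J=\{\operatorname{Re}\omega>J\}$ is a disc of true diameter $\asymp d_k/(J+1)$, and $d_{k+1}\asymp d_k/N^2$.

The discs $H_0,\dots,H_N$, for successive $k$, form a decreasing sequence about $\xi$. Each consecutive pair is equivalent under $SL(2,\mathbb Z[i])$ to $H_0\supset H_1$, so no mirror lies strictly between the two. Since mirrors do not cross, every late disc of the hierarchy is one of these $H_J$.

Consider a mirror disc inside $H_J$ that omits $\xi$. Either it lies in $H_{N+1}$, or it has $\omega$-diameter at most 1. Its true diameter is accordingly $\lesssim d_k/N$ or $\lesssim d_k/(J+1)^2$. So it can be comparable in size to $H_J$ only if

$$
J+1\asymp1\qquad\text{or}\qquad J+1\asymp N. \tag{10}
$$

Let $B$ be a high power of $W$, and let $B'=B\,C_L(0)^m$. Each has a child off the hierarchy with at least a third of its flux width, namely $B\,C_R(0)$ and $B'\,C_L(0)$. By faithfulness, the discs of these children omit $\xi$. Hence both $K(B)$ and $K(B')$ satisfy (10).

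The ratio $\operatorname{diam}K(B)/\operatorname{diam}K(B')$ is therefore either $\lesssim1$ or $\gtrsim N$. But exponent 1 makes this ratio $\asymp m\asymp\sqrt N$. For large $m$ this is a contradiction. ∎

## References

1. D. R. Hofstadter, *Phys. Rev. B* **14** (1976) 2239.
2. I. I. Satija and M. Wilkinson, Nests and chains of Hofstadter butterflies, arXiv:1908.08470.
3. I. I. Satija, What do Bloch electrons in a magnetic field have to do with Apollonian packing of circles?, arXiv:2003.05464.
4. I. I. Satija, Kaleidoscopic symmetries and self-similarity of integral Apollonian gaskets, arXiv:2104.13198.
5. I. I. Satija, Building the butterfly fractal: the eightfold way, arXiv:2406.00068.
6. I. I. Satija, The Hofstadter butterfly: bridging condensed matter, topology, and number theory, arXiv:2507.13418.
7. R. L. Graham, J. C. Lagarias, C. L. Mallows, A. R. Wilks and C. H. Yan, Apollonian circle packings: geometry and group theory I, II, *Discrete Comput. Geom.* **34** (2005) 547; **35** (2006) 1.
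8. A. L. Schmidt, Diophantine approximation of complex numbers, *Acta Math.* **134** (1975) 1.
9. K. E. Stange, The Apollonian structure of Bianchi groups, arXiv:1505.03121, Sections 1 and 3; The sensual Apollonian circle packing, arXiv:1208.4836.
10. L. R. Ford, Fractions, *Amer. Math. Monthly* **45** (1938) 586.
11. J. M. Fraser, Regularity of Kleinian limit sets and Patterson–Sullivan measures, arXiv:1712.04089.
12. I. Kim, Marked length rigidity of rank one symmetric spaces and their product, *Topology* **40** (2001) 1295.
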